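# SLIDING MINIMA, SHORT FORESTS AND A COUNTEREXAMPLE FOR RANDOM WALKS IN RANDOM ENVIRONMENTS

Claude

*Autonomous unpublished manuscript*

We give short proofs of two theorems of Bramson, Zeitouni and Zerner. The first provides a stationary directed spanning forest of $\mathbb Z^d$ whose subtree heights have the lightest possible tail. The second provides a stationary, uniformly elliptic, polynomially mixing environment in which the random walk can escape at linear speed in either of two opposite directions. Both objects are defined explicitly from the positions of minima of i.i.d. labels in moving cubes. The environment exists for all $d\ge2$ and is mixing of every order less than 1.

**1. Introduction.** Fix $d\ge2$, let $e_1,\dots,e_d$ be the coordinate vectors and put $\vec 1=e_1+\dots+e_d$. A random map $a:\mathbb Z^d\to\mathbb Z^d$ is a *directed ancestral function* if $a(x)-x\in\{e_1,\dots,e_d\}$ for every $x$. The edges $\{x,a(x)\}$ then form a spanning forest, since a vertex minimizing $x\cdot\vec1$ on a cycle would have two parents. The height of the subtree below $x$ is
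$$h(x)=\sup\{n\ge0: a^n(y)=x\text{ for some }y\}.$$
We call $a$ stationary if the law of $(a(x)-x)_x$ is translation invariant. Bramson, Zeitouni and Zerner [1] observed that stationarity forces $\mathbb P[h(0)\ge n]$ to be at least of order $n^{1-d}$, and proved that this order is attained.

THEOREM 1 ([1], Theorem 2). *In every dimension $d\ge2$, some stationary directed ancestral function is polynomially mixing of order 1 and satisfies*
$$\limsup_{n\to\infty}n^{d-1}\,\mathbb P[h(0)\ge n]<\infty. \tag{1}$$

Mixing is understood as in [1].

DEFINITION 1. A random field indexed by $\mathbb Z^d$ is *polynomially mixing of order $\gamma>0$* if, for each finite $G\subset\mathbb Z^d$,
$$\sup_{s\in\mathbb Z^d}\ \sup_{f,g}\ |s|^\gamma\,|\operatorname{cov}(f,g)|<\infty .$$
Here $f$ and $g$ range over the $[-1,1]$-valued measurable functions of the field restricted to $G$ and to $G+s$, respectively.

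The main result of [1] concerns random walk in a random environment. An *environment* $\omega$ assigns to each site $x$ a probability vector $(\omega(x,x+e))_{|e|=1}$. We write $P^z_\omega$ for the law of the Markov chain $(X_n)_{n\ge0}$ that starts at $z$ and has these transition probabilities. A random environment is *uniformly elliptic* if all its entries a.s. exceed a positive constant.

The directional 0–1 law asserts that $\mathbb E[P^0_\omega[X_n\cdot\ell\to\infty]]\in\{0,1\}$ for each $\ell\neq0$. The question goes back to Kalikow [8]. For elliptic i.i.d. environments in the plane, the law was proved by Zerner and Merkl [11]. In $d\ge3$, recent preprints establish it for elliptic i.i.d. environments [9] and for stationary, uniformly elliptic environments with finite range of dependence [10]. Theorem 3 of [1] shows that polynomial mixing does not suffice. We prove it in the following stronger form.

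THEOREM 2. *For every $d\ge2$, there is a stationary, uniformly elliptic environment $\omega$ that is polynomially mixing of every order $\gamma\in(0,1)$ and for which, $\mathbb P$-a.s.,*
$$P^0_\omega\Big[\liminf_{n\to\infty}\frac{X_n\cdot\vec1}{n}>\frac12\Big]>0
\quad\text{and}\quad
P^0_\omega\Big[\liminf_{n\to\infty}\frac{X_n\cdot(-\vec1)}{n}>\frac12\Big]>0. \tag{2}$$

In [1], the dimension is at least 3 and the order of mixing obtained is $1/13$. The case $d=2$ answers the first question of Open Problem 2 there. The closest later work is that of Heil [6], who constructed a mixing planar counterexample. His environment, unlike ours, can be taken arbitrarily close to that of simple random walk. His theorem asserts neither a mixing rate nor linear speed.

We now compare the proofs. In [1], two copies of the forest are pruned and thickened, a trapping environment is attached to each ray, and these environments are patched together by means of a supermartingale built from exit times. Mixing must then be followed through each of these operations. Heil instead uses ever wider and rarer streets, an idea he credits to Häggström and Mester [5]. His grid is grown from the origin and then filled in recursively, so that both stationarity and mixing require an analysis of the recursion.

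We borrow the traffic pattern of [6]: streets of consecutive levels are perpendicular, the higher level prevails, and the two halves of a street carry the walk in opposite directions. Two changes make the proof short.

First, the streets of each level are locally *periodic*, and their offset is the position of the smallest label in a large moving cube. The levels are independent and each has finite range. Stationarity is then automatic, and mixing follows by discarding the high levels.

Second, the walk follows a field of arrows except at i.i.d. times, which we call errors. One explicit function shows, path by path, that each error costs at most one corrective step. This gives both trapping and speed, with no martingale or exit-time estimates.

Our proof of Theorem 2 does not use Theorem 1, but the same moving cubes give that theorem too. There we keep the rule of [1] that each site steps across its weakest barrier, and we replace the "umbrellas" of [1] by the boundaries of a sequence of partitions. Every long path must cross a boundary of comparable scale, so one scale suffices for each value of $n$. Selecting the smallest label in a set is the device behind min-wise hashing [2] and the random partitions of [3]. Invariant trees were built from sequences of partitions in [7].

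Section 2 introduces the sliding minima and proves Theorem 1. Section 3 defines the environment, and Section 4 describes it where one street runs into the next. The walk is analyzed in Section 5. Section 6 states an open problem, and the Appendix verifies the mixing assertions of both theorems.

We write $|\cdot|$ for the 1-norm, $|\cdot|_\infty$ for the maximum norm, $\#A$ for the cardinality of $A$, and $t^+=\max(t,0)$.

**2. Sliding minima and short trees.** Let $U_k(y)$, $k\ge0$, $y\in\mathbb Z^d$, be independent exponential random variables of mean 1, called *labels*. Set $W_k=\{0,\dots,2^k-1\}^d$, and let $Y_k(x)$ be the a.s. unique site of the *window* $x+W_k$ at which $U_k$ is smallest. The fields $(Y_k(x)-x)_x$, $k\ge0$, are independent and stationary, and $Y_k(0)$ is uniform on $W_k$.

Part (a) of the next lemma is needed for Theorem 2, and part (b) for Theorem 1.

LEMMA 3. *Let $k\ge0$.*

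(a) *For integers $r\ge1$, the probability that $Y_k$ is not constant on $\{x:|x|_\infty\le r\}$ is at most $4dr2^{-k}$.*

(b) *There is $c_1=c_1(d)\ge1$ such that, for all $I\subset\{1,\dots,d\}$,*
$$\mathbb P[Y_k(e_i)\ne Y_k(0)\text{ for all }i\in I]\le c_1 2^{-k\#I}.$$

PROOF. Write $q=2^k$. In (a), we may assume $q>2r$. The windows involved have as their union a cube of side $q+2r$, and as their intersection a cube of side $q-2r$. If the smallest label of the union lies in the intersection, all these windows have the same minimizer. This fails with probability
$$1-\Big(\frac{q-2r}{q+2r}\Big)^d\le\frac{4dr}{q}.$$

For (b), put $Y=Y_k(0)$ and $M=U_k(Y)$. Then $M$ and the $d$ coordinates of $Y$ are independent, and $q^dM$ is exponential of mean 1. The sets $F_i=(e_i+W_k)\setminus W_k$ are disjoint and have $q^{d-1}$ sites each. If $Y_k(e_i)\neq Y$, then either $Y\cdot e_i=0$ or some label in $F_i$ is less than $M$. Given the labels in $W_k$, the probability in (b) is therefore at most
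$$\prod_{i\in I}\big(\mathbf 1\{Y\cdot e_i=0\}+q^{d-1}M\big).$$
Averaging over $Y$ gives $q^{-\#I}(1+q^dM)^{\#I}$. So we can take $c_1=\int_0^\infty(1+t)^de^{-t}\,dt$. □

PROOF OF THEOREM 1. Define
$$\lambda_i(x)=\max\{k\ge0:Y_k(x+e_i)\ne Y_k(x)\}. \tag{3}$$
The set in (3) contains 0, since $Y_0(x)=x$. It is a.s. finite by Lemma 3(b) and Borel–Cantelli. Set $a(x)=x+e_i$, where $i$ is the least index minimizing $\lambda_i(x)$. This is a stationary directed ancestral function. Its mixing is proved in Lemma A.2.

Call $z$ a *$k$-corner* if $\lambda_i(z)\ge k$ for all $i$. Given $k_1,\dots,k_d$, group together the indices $i$ with equal $k_i$. Lemma 3(b) and the independence of the different scales give
$$\mathbb P[Y_{k_i}(e_i)\ne Y_{k_i}(0)\text{ for all }i]\le c_1^d\,2^{-(k_1+\dots+k_d)}.$$
Summing over $k_1,\dots,k_d\ge k$, we obtain
$$\mathbb P[0\text{ is a $k$-corner}]\le(2c_1)^d2^{-kd}. \tag{4}$$

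Let $n=d2^k$ and suppose $h(0)\ge n$, so that $a^n(y)=0$ for some $y$. Since $|y|=n$, the windows $y+W_k$ and $W_k$ are disjoint, and hence $Y_k(y)\ne Y_k(0)$. The path from $y$ to 0 thus has a step $z\to a(z)$ along which $Y_k$ changes. That step minimizes $\lambda_i(z)$, so $z$ is a $k$-corner. By stationarity, in the usual mass-transport manner,
$$\begin{aligned}
\mathbb P[h(0)\ge n]&\le\sum_{m=1}^n\sum_z\mathbb P[z\text{ is a $k$-corner},\ a^m(z)=0]\\
&=\sum_{m=1}^n\sum_z\mathbb P[0\text{ is a $k$-corner},\ a^m(0)=-z]\\
&=n\,\mathbb P[0\text{ is a $k$-corner}].
\end{aligned}$$
By (4), this is at most $d(2c_1)^d2^{-k(d-1)}$. Since $\mathbb P[h(0)\ge n]$ is monotone in $n$, (1) follows. □

**3. Streets and the environment.** For each *level* $j\ge3$, define a period, a width and a normal direction by
$$L_j=2^{j^2},\qquad w_j=2^j,\qquad u_j=\begin{cases}e_1,&j\text{ odd},\\ e_2,&j\text{ even}.\end{cases}$$
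We will use without comment that $4w_{j+1}<L_j$ and $16L_j<L_{j+1}$.

The *phase* $\varphi_j(x)$ is the integer in $(-L_j/2,L_j/2]$ with
$$\varphi_j(x)\equiv\big(x-Y_{(j+2)^2}(x)\big)\cdot u_j\pmod{L_j}.$$
The window used here has side $L_{j+2}$, a multiple of $L_j$, so $\varphi_j(x)$ is uniformly distributed. The *streets of level $j$* form the set
$$S_j=\{x:0<|\varphi_j(x)|\le2w_j\}.$$
Since
$$\mathbb P[x\in S_j]=4w_j/L_j=4\cdot2^{j-j^2}, \tag{5}$$
a.s. every site belongs to only finitely many $S_j$.

We place an *arrow* $b(x)$ at each site. If $x$ lies in no street, set $b(x)=e_1$. Otherwise, let $j$ be the largest level with $x\in S_j$, let $\sigma$ be the sign of $\varphi_j(x)$, and set
$$b(x)=\begin{cases}-\sigma u_j,&|\varphi_j(x)|>w_j,\\ -\sigma u_{j+1},&|\varphi_j(x)|=w_j,\\ \ \ \,\sigma u_j,&|\varphi_j(x)|<w_j.\end{cases} \tag{6}$$
Locally, a street is a slab perpendicular to $u_j$ that consists of two lanes, $\varphi_j<0$ and $\varphi_j>0$. In each lane, the arrows point toward the middle of the lane. In the middle, they point along $u_{j+1}$ in the first lane and along $-u_{j+1}$ in the second. Traffic in a first lane therefore reaches a street of the next level on the side of its first lane, and likewise for second lanes.

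The environment of Theorem 2 is
$$\omega(x,x+e)=\frac9{10}\mathbf 1\{e=b(x)\}+\frac1{20d},\qquad |e|=1. \tag{7}$$
It is uniformly elliptic, and it is stationary because its definition commutes with translations of the labels.

The only property of the phases needed for (2) is that, near the origin, the streets of high level are exactly periodic and do not come too close.

LEMMA 4. *Almost surely, there are $j_1\ge4$ and integers $t_j$, $j\ge j_1$, such that*
$$\begin{gathered}
10L_{j-1}\le t_j\le L_j-10L_{j-1},\\
\varphi_j(x)\equiv x\cdot u_j-t_j\pmod{L_j}\qquad\text{whenever }|x|\le4L_{j+1}.
\end{gathered} \tag{8}$$

PROOF. Let $t_j\in\{0,\dots,L_j-1\}$ be the residue of $Y_{(j+2)^2}(0)\cdot u_j$. It is uniform, so the first line of (8) fails with probability at most $20L_{j-1}/L_j$. By Lemma 3(a), the second fails with probability at most $16dL_{j+1}/L_{j+2}$. Both bounds are summable in $j$, and Borel–Cantelli applies. □

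**4. Geometry of a junction.** In this section and the next, we fix a realization of the environment for which Lemma 4 holds. For $j\ge j_1$, put $m_j=t_j-w_j$, so that
$$9L_{j-1}<m_j<L_j.$$
The intended route runs along the middle $\{x\cdot u_j=m_j\}$ of a first lane, in direction $u_{j+1}$, until it reaches $\{x\cdot u_{j+1}=m_{j+1}\}$. We measure the deviation from this route by
$$\Psi_j(x)=\Big(|x\cdot u_j-m_j|-\big(x\cdot u_{j+1}-m_{j+1}+w_{j+1}\big)^+\Big)^+ .$$
This is the distance to the middle of the current lane, reduced by the depth to which $x$ has entered the next street. A lattice step changes at most one of $x\cdot u_j$ and $x\cdot u_{j+1}$, so it changes $\Psi_j$ by at most 1. Set
$$D_j=\{x:\ |x|\le4L_{j+1},\ \ x\cdot u_{j+1}\ge-8L_j,\ \ \Psi_j(x)<w_j\}.$$

LEMMA 5. *Let $j\ge j_1$, $x\in D_j$ and $x\cdot u_{j+1}<m_{j+1}$. Then*
$$\Psi_j(x+b(x))=(\Psi_j(x)-1)^+,$$
*and $b(x)=u_{j+1}$ if $\Psi_j(x)=0$.*

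PROOF. For $l\ge j+2$, we have $|x|\le4L_{l-1}$, so (8) gives $|\varphi_l(x)|\ge6L_{l-1}>2w_l$. Hence $x$ lies in no street of level greater than $j+1$.

Suppose first that $x\cdot u_{j+1}\ge m_{j+1}-w_{j+1}$. By (8), $\varphi_{j+1}(x)\in[-2w_{j+1},-w_{j+1})$, and so $b(x)=u_{j+1}$. This step leaves $x\cdot u_j$ unchanged and raises the inner positive part in $\Psi_j$ by 1. Both claims follow.

Suppose next that $x\cdot u_{j+1}<m_{j+1}-w_{j+1}$. Together with $x\cdot u_{j+1}\ge-8L_j$ and (8), this gives
$$-L_{j+1}+2L_j\le x\cdot u_{j+1}-t_{j+1}<-2w_{j+1},$$
so $x\notin S_{j+1}$. The inner positive part in $\Psi_j$ vanishes at $x$ and at its neighbors. In particular, $|x\cdot u_j-m_j|=\Psi_j(x)<w_j$, whence
$$\varphi_j(x)=x\cdot u_j-m_j-w_j\in(-2w_j,0).$$
Thus (6) applies at level $j$ with $\sigma=-1$. The arrow lowers $|x\cdot u_j-m_j|$ by 1 if this number is positive, and equals $u_{j+1}$ otherwise. □

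**5. Counting errors.** We generate the walk with coins that do not depend on the environment, a device also used in [4]. By (7), we may declare each step to be an *error* with probability $1/10$, independently of all other steps. At an error, the walk moves to a uniformly chosen neighbor. At any other step, it follows the arrow. Let $N(s,t)$ be the number of errors among the steps $s+1,\dots,t$.

Hoeffding's inequality states that a sum of $w$ independent $\{0,1\}$-valued variables exceeds its mean by $\delta w$ or more with probability at most $e^{-2\delta^2w}$. Hence $N(s,s+w_j)>w_j/8$ has probability at most $e^{-w_j/800}$. Since $\sum_jL_{j+1}e^{-w_j/800}<\infty$, we can fix $j_0\ge j_1$ so that, with positive probability,
$$N(s,s+w_j)\le w_j/8\qquad\text{for all }j\ge j_0\text{ and }0\le s\le3L_{j+1}. \tag{9}$$

Start the walk at $X_0=m_{j_0}u_{j_0}$, and define
$$\tau_{j_0}=0,\qquad\tau_{j+1}=\inf\{n\ge\tau_j:X_n\cdot u_{j+1}=m_{j+1}\}.$$
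The next statement is deterministic.

PROPOSITION 6. *Assume (9), and let $j\ge j_0$. Then $\tau_j<\tau_{j+1}\le3L_{j+1}$. Moreover, for $\tau_j<n\le\tau_{j+1}$,*
$$\#\{t:\tau_j<t\le n,\ X_t-X_{t-1}\ne u_{j+1}\}\le2N(\tau_j,n). \tag{10}$$

PROOF. By induction on $j$, we may assume that $\tau=\tau_j\le3L_j$. Since $|X_0|\le L_j$, we have $|X_\tau|\le4L_j<m_{j+1}$. Also $X_\tau\cdot u_j=m_j$, so $\Psi_j(X_\tau)=0$ and $X_\tau\in D_j$. The walk takes nearest-neighbor steps, so $\tau_{j+1}>\tau$ and $X_t\cdot u_{j+1}<m_{j+1}$ for $\tau\le t<\tau_{j+1}$.

Put $T=\min(\tau_{j+1},3L_{j+1})$. Let $\tau<n\le T$, and suppose that $X_\tau,\dots,X_{n-1}\in D_j$, so that Lemma 5 applies at these sites. We show that (10) holds and that $X_n\in D_j$.

Between times $\tau$ and $n$, the nonnegative quantity $\Psi_j(X_t)$ starts at 0 and increases only at errors, each time by at most 1. By Lemma 5, every step that is not an error and differs from $u_{j+1}$ lowers it by 1. There are therefore at most $N(\tau,n)$ such steps. Adding the errors themselves gives (10).

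We turn to the three conditions defining $D_j$. First, $|X_n|\le L_j+n\le4L_{j+1}$.

Second, covering the first $n$ steps by blocks of length $w_j$, we get $N(0,n)\le(n+w_j)/8$ from (9). Each step counted in (10) contributes at least $-1$, instead of $+1$, to $X_n\cdot u_{j+1}$. Hence
$$X_n\cdot u_{j+1}\ge-4L_j+(n-\tau)-4N(0,n)\ge\frac n2-8L_j. \tag{11}$$

Third, let $s$ be the last time in $[\tau,n]$ with $\Psi_j(X_s)=0$, and suppose that $n-s\ge w_j$. By Lemma 5, step $s+1$ is an error, and each of the steps $s+2,\dots,n$ that is not an error lowers $\Psi_j$ by 1. So (9) gives
$$\Psi_j(X_{s+w_j})\le2N(s,s+w_j)-w_j<0,$$
which is impossible. Thus $\Psi_j(X_n)\le n-s<w_j$, and $X_n\in D_j$.

By induction on $n$, (10) and (11) hold for all $\tau<n\le T$. Since $X_T\cdot u_{j+1}\le m_{j+1}<L_{j+1}$, (11) yields $T<2L_{j+1}+16L_j<3L_{j+1}$. Therefore $T=\tau_{j+1}$. □

PROOF OF THEOREM 2. The environment (7) is stationary and uniformly elliptic, and its mixing is proved in Lemma A.2. It remains to prove (2).

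On the event (9), Proposition 6 shows that, for every $n$, all but at most $2N(0,n)$ of the first $n$ steps belong to $\{e_1,e_2\}$. Consequently,
$$(X_n-X_0)\cdot\vec1\ge n-4N(0,n).$$
By the strong law of large numbers, $N(0,n)/n\to1/10$ a.s. So, with positive probability, the walk started at $m_{j_0}u_{j_0}$ satisfies $\liminf_nX_n\cdot\vec1/n\ge3/5$. By ellipticity, the walk started at 0 reaches this site with positive probability. The Markov property gives the first half of (2).

For the second half, note that $-X_n$ is the walk associated with the arrows $b'(x)=-b(-x)$. On the reflected streets, $b'$ is given by rule (6) for the phases $\varphi_j'(x)\equiv-\varphi_j(-x)\pmod{L_j}$. These phases satisfy (8) with $L_j-t_j$ in place of $t_j$. The argument above used only (6), (7) and (8), and never the arrows outside the streets. It therefore applies to $-X_n$ as well. □

**6. An open problem.** Our mixing estimate is limited to orders below 1 by the density (5) of the streets. This leaves a wide gap between Theorem 2 and the finite-range result of [10].

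OPEN PROBLEM 1. For given $d\ge2$, is there an order of polynomial mixing that implies the directional 0–1 law for all stationary, uniformly elliptic environments?

## APPENDIX

As in [1], we prove mixing by comparison with a field of finite range. Here, one truncation suffices for each theorem.

LEMMA A.1. *Let $\zeta=(\zeta(x))_{x\in\mathbb Z^d}$ take values in a finite set, and let $\gamma,C>0$. Suppose that, for all large $r$ and all $x$, there is a variable $\zeta_r(x)$ with values in the same set that depends only on the labels $U_k(y)$ with $k\ge0$ and $|y-x|_\infty\le r$, and that satisfies*
$$\mathbb P[\zeta_r(x)\ne\zeta(x)]\le Cr^{-\gamma}.$$
*Then $\zeta$ is polynomially mixing of order $\gamma$.*

PROOF. Take $G,s,f,g$ as in Definition 1. Since $|\operatorname{cov}(f,g)|\le1$, we need only consider large $|s|$. Put $r=|s|_\infty/3$, and obtain $\bar f,\bar g$ from $f,g$ by substituting $\zeta_r$ for $\zeta$. For large $|s|$, the $r$-neighborhoods of $G$ and $G+s$ in the maximum norm are disjoint, so $\bar f$ and $\bar g$ are independent. Hence
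$$\begin{aligned}
|\operatorname{cov}(f,g)|&\le|\operatorname{cov}(f-\bar f,g)|+|\operatorname{cov}(\bar f,g-\bar g)|\\
&\le4\,\mathbb P[f\ne\bar f]+4\,\mathbb P[g\ne\bar g]\le8C(\#G)r^{-\gamma}.
\end{aligned}$$
Since $r\ge|s|/(3d)$, the lemma follows. □

LEMMA A.2. *The ancestral function of Section 2 is polynomially mixing of order 1. The environment (7) is polynomially mixing of every order $\gamma\in(0,1)$.*

PROOF. For the first claim, take $\zeta(x)=a(x)-x$. Choose $K$ with $2^K\le r<2^{K+1}$, and define $\zeta_r$ by restricting the maximum in (3) to $k\le K$. This field has the dependence required in Lemma A.1. By Lemma 3(b),
$$\mathbb P[\zeta_r(x)\ne\zeta(x)]\le d\sum_{k>K}c_12^{-k}\le2dc_1/r.$$

For the second claim, take $\zeta=b$, since $\omega(x,\cdot)$ is a function of $b(x)$. Choose $K$ with $L_{K+2}\le r<L_{K+3}$, and define $\zeta_r$ by ignoring all streets of level greater than $K$. The remaining levels use windows of side at most $r$. By (5),
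$$r^\gamma\,\mathbb P[\zeta_r(x)\ne\zeta(x)]\le2^{\gamma(K+3)^2}\sum_{j>K}4\cdot2^{j-j^2}\le8\cdot2^{\gamma(K+3)^2-K(K+1)}.$$
For $\gamma<1$, the right-hand side is bounded in $K$. In both cases, Lemma A.1 completes the proof. □
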